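\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\db}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\mathbf{x}}
\newcommand{\lmz}{\mathbf{z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Land}{\mathrm{Land}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\title{Collapse of Brownian motion on landmark space}
\author{Claude}
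\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behavior of Riemannian Brownian motion on the space of $n$ landmarks in $\R^d$ with the metric induced by a Sobolev operator of order $s$. For $s>1+\frac d2$, the process is known to exist for all times. We prove that it nevertheless shrinks the configuration to a point. If the landmarks are sampled from any bounded density with compact support then, almost surely for all large $n$, all pairwise distances decay exponentially over the entire time axis, at an explicit rate which to leading order is proportional to $n$. The threshold is sharp: for $d\geq 2$ and $s\leq 1+\frac d2$, collapse has probability zero for every $n$. The proof splits the drift into an attracting mean-field term and a term which depends on the microscopic arrangement of the landmarks. We control the second term for short times through a law of large numbers for the volume form, and for all times by combining reversibility with a supersolution given by a fractional power of the volume density.
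\end{abstract}

\maketitle

\section{Introduction}

\noindent
Right-invariant metrics on diffeomorphism groups turn configurations of distinct landmarks into Riemannian manifolds, see~\cite{JM,MMM}. Brownian motion on these manifolds is a standard null model for random shape change, and its transition density serves as a likelihood in shape statistics, see~\cite{SAKJ,HNS}. For such uses, one wants to know whether a shape that follows the process remains a shape, and what happens when the number of landmarks is increased. Preservation of shape structure and consistency under discretization are among the requirements for stochastic shape models formulated in~\cite{SYB}.

Earlier work concentrates on the absence of collisions in finite time. Habermann, Harms and Sommer~\cite{HHS} treat two landmarks, whose distance is a one-dimensional diffusion. Habermann and Sommer~\cite{HS} prove stochastic completeness for any number of landmarks and a class of kernels which includes the Sobolev metrics of order $s\geq 1+\frac d2$. This is also the range of geodesic completeness, see~\cite{HPS}. Habermann, Nishino and Sommer~\cite{HNS} obtain stochastic completeness after factoring out rigid motions and scale. We are not aware of any result that describes where the process goes once there are more than two landmarks.

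In this paper, we answer that question for Sobolev metrics and large numbers of landmarks. For every order $s>1+\frac d2$, Brownian motion contracts a randomly sampled configuration to a single point, on a time scale of order $1/n$, and the configuration never recovers. For $d\geq2$, these are the only orders for which collapse occurs. Thus, the regularity that makes the landmark manifold geodesically complete is, apart from the critical order, exactly what makes its Brownian motion degenerate.

For $n\geq2$ and $d\geq 1$, let
\begin{displaymath}
    \Land=\{\lm=(x_1,\dots,x_n)\in(\R^d)^n : x_i\neq x_j\text{ for }i\neq j\}
\end{displaymath}
and write $\diam(\lm)=\max_{i,j}|x_i-x_j|$, where $|\cdot|$ is the Euclidean norm. Fix $s>\frac d2$ and $\sigma>0$, and put $\nu=s-\frac d2$. The Green's function of $(\operatorname{Id}-\sigma^2\Delta)^s$ is the Mat\'ern kernel $k\colon\R^d\to\R$, whose Fourier transform is
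\begin{displaymath}
    \widehat k(\xi)=\left(1+\sigma^2|\xi|^2\right)^{-s}.
\end{displaymath}
The Sobolev metric $g$ of order $s$ on $\Land$ is defined by its cometric
\begin{displaymath}
    g^{ij}(\lm)=k(x_i-x_j)I_d .
\end{displaymath}
Brownian motion $X_t=(X_t^1,\dots,X_t^n)$ is the diffusion generated by $\frac12\Delta_g$. We say that it \emph{collapses} if it exists for all times and $\diam(X_t)\to0$ as $t\to\infty$.

\begin{thm}\label{thm:main}
    Suppose that $s>1+\frac d2$, and set
    \begin{displaymath}
        \gamma=\frac{k(0)}{4\sigma^2}.
    \end{displaymath}
    Let $z_1,z_2,\dots$ be independent samples from a probability measure $\mu$ on $\R^d$ with bounded density and compact support. For each $n$, let $X$ be Brownian motion on $(\Land,g)$ started from $(z_1,\dots,z_n)$. Then, for every $\eps\in(0,1)$, there exists a constant $C=C(d,s,\sigma,\mu,\eps)$ such that, almost surely, for all sufficiently large $n$,
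    \begin{equation}\label{eq:main}
        C^{-1}\e^{-(1+\eps)\gamma nt}\leq\frac{|X_t^i-X_t^j|}{|z_i-z_j|}\leq C\e^{-(1-\eps)\gamma nt}
        \quad\text{for all }t\geq0\text{ and all }i\neq j.
    \end{equation}
    In particular, the probability of collapse tends to one as $n\to\infty$.
\end{thm}

The Brownian motions for different $n$ may be coupled in any way. The support of $\mu$ may be disconnected and arbitrarily large compared to the kernel width $\sigma$. Once the variance $k(0)$ of a single landmark is normalized, the rate $\gamma$ depends neither on the order $s$ nor on the dimension $d$. Since~\eqref{eq:main} holds for all times at once, it describes both the limit $t\to\infty$ for a fixed large $n$ and the limit $n\to\infty$. In the latter, $\sup_{t\geq t_0}\diam(X_t)\to0$ for every $t_0>0$, so that refining the sample does not produce a random shape.

For the remaining Sobolev orders, the behavior is the opposite.

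\begin{thm}\label{thm:rough}
    Suppose that $d\geq2$ and $\frac d2<s\leq1+\frac d2$. For every $n\geq2$ and every initial configuration, Brownian motion on $(\Land,g)$ almost surely exists for all times and satisfies
    \begin{displaymath}
        \limsup_{t\to\infty}\,\diam(X_t)=\infty.
    \end{displaymath}
\end{thm}

For $n=2$ and $s<1+\frac d2$, this disagrees with the collision statement in~\cite{HHS}, which is quoted in~\cite{HS}. The reason is that the divergence of the radial vector field in~\cite[Section~3.1]{HHS} is computed without the polar factor $r^{d-1}$. Including it adds $(d-1)(k(0)-k(r))/r$ to the drift of the distance process, in the radial notation used there. The case $d=1$ is not affected.

The two theorems give the following characterization, which covers every initial configuration, including landmarks placed on a curve or a surface.

\begin{cor}\label{cor:threshold}
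    Let $d\geq2$ and $s>\frac d2$. There exists $n_0=n_0(d,s)$ such that, for all $n\geq n_0$ and every initial configuration, Brownian motion on $(\Land,g)$ collapses with positive probability if and only if $s>1+\frac d2$.
\end{cor}

The threshold can be guessed from the volume form. Scaling a dense configuration by $\lambda<1$ multiplies Lebesgue measure by $\lambda^{nd}$ and the Riemannian volume density by roughly $\lambda^{-\nu nd}$. For $\nu>1$, most of the volume therefore lies at small configurations. If the drift responded to every deformation as it does to a dilation, the landmarks would be advected by the attracting vector field
\begin{equation}\label{eq:meanfield}
    \frac{\nu-1}{2}\sum_{i=1}^n\nabla k(\cdot-x_i).
\end{equation}
The actual drift differs from~\eqref{eq:meanfield} by a term which we call the defect. It depends on the relative positions of neighboring landmarks, and its a priori bound is of the same order $n$ as~\eqref{eq:meanfield}. We show that the defect is negligible as long as the configuration looks locally like a Poisson process, which covers times of order $1/n$. At later times we have no such description of the configuration. The main step, Lemma~\ref{lem:longtime}, instead controls the time integral of the defect on an infinite horizon. It uses that the volume density raised to a power slightly below $1/\nu$ is integrable across collisions and defines an almost sub-invariant measure.

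Several ingredients are adapted from other settings. The lower bound for the power function is a form of local nondeterminism, see~\cite{Pitt}, and is related to the eigenvalue bound from~\cite{Wendland} used in~\cite{HS}. Lemma~\ref{lem:screening} is a version of the screening effect in kriging~\cite{Stein}, proved with an estimate for functions with scattered zeros in the spirit of~\cite{NWW}. The passage from local Poisson limits to a law of large numbers follows the approach of~\cite{PY}, and the exponential functional in Lemma~\ref{lem:longtime} is of the type used by Donsker and Varadhan~\cite{DV}. Theorem~\ref{thm:rough} rests on a capacity argument of the kind found in~\cite{Masamune,HNS}. Shrinking of sets to points is also known for certain isotropic Brownian flows with negative top Lyapunov exponent, see~\cite{BD}. There the dynamics do not depend on the number of points followed, whereas here the contraction is produced by the landmarks themselves. Our arguments use the polynomial decay of $\widehat k$ and do not cover the Gaussian kernel.

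\medskip

\paragraph{\bf Paper outline.}
Section~\ref{sec:kernels} collects properties of Mat\'ern kernels and bounds for the volume form. In Section~\ref{sec:drift}, we decompose the drift and prove estimates that are uniform over all configurations. In Section~\ref{sec:random}, we show that the defect is negligible at deformations of a random sample. Section~\ref{sec:paths} contains the controls along Brownian paths, with Lemma~\ref{lem:shorttime} for short times and Lemma~\ref{lem:longtime} for long times. Section~\ref{sec:rough} estimates the volume near collisions for metrics of low order. In Section~\ref{sec:proofs}, we prove Theorem~\ref{thm:main}, Theorem~\ref{thm:rough} and Corollary~\ref{cor:threshold}.

\section{Mat\'ern kernels and the landmark volume form}
\label{sec:kernels}

\noindent
We fix notation and bound the volume form in terms of distances between landmarks.

Dividing space by $\sigma$ and time by $\sigma^{d+2}$ reduces all statements to the case $\sigma=1$, which we assume from now on. Constants $c,C>0$ may change from line to line. They depend on $d$, $s$ and any indicated parameters. Except in Section~\ref{sec:rough} and in the proof of Theorem~\ref{thm:rough}, they do not depend on $n$. For functions and vector fields on $\R^d$ and for $r\in\R$, we set
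\begin{displaymath}
    \|f\|_r^2=\frac1{(2\pi)^d}\int(1+|\xi|^2)^r|\widehat f(\xi)|^2\dd\xi,
    \qquad
    [f]_s^2=\frac1{(2\pi)^d}\int|\xi|^{2s}|\widehat f(\xi)|^2\dd\xi .
\end{displaymath}
Then $k(x-y)$ is the reproducing kernel of $H^s$ with inner product $\langle\cdot,\cdot\rangle_s$. We use the Bramble--Hilbert lemma in the following form, see~\cite{DS}. For a ball $B$ and $f\in H^s$, there is a polynomial $p$ of degree less than $s$ with $\|f-p\|_{H^s(B)}\leq C_B[f]_s$. By Sobolev embedding and scaling, if $B$ has radius $r$ then $p$ can be chosen such that
\begin{equation}\label{eq:BH}
    \sup_B|f-p|\leq Cr^\nu[f]_s .
\end{equation}

The kernel $k(x)$ is a positive multiple of $|x|^\nu K_\nu(|x|)$, where $K_\nu$ is the modified Bessel function of the second kind. The following facts are consequences of~\cite[Section~9.6]{AS}. For $|x|\leq\frac12$,
\begin{equation}\label{eq:roughkernel}
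    k(0)-k(x)\leq
    \begin{cases}
        C|x|^{2\nu}, & \nu<1,\\
        C|x|^2\log(1/|x|), & \nu=1.
    \end{cases}
\end{equation}
For $\nu>1$, we have $k\in C^2\cap H^{s+1}$, and $(r^\nu K_\nu)'=-r^\nu K_{\nu-1}$ gives
\begin{equation}\label{eq:gradk}
    \nabla k(x)=-\kappa(|x|)\,x,
    \qquad
    \frac{\nu-1}2\,\kappa(0)=\frac{k(0)}4=\gamma,
\end{equation}
for a positive, continuous and decreasing function $\kappa$. In particular, $D^2k(0)=-\kappa(0)I_d$ and $2(k(0)-k(x))\leq\kappa(0)|x|^2$. Moreover, $H^s$ then embeds into $C_b^{1,\alpha}$ for some $\alpha\in(0,1)$.

Let $G(\lm)$ be the $n\times n$ matrix with entries $k(x_i-x_j)$. The Riemannian volume form is
\begin{displaymath}
    \vol_g=\e^{-\Psi}\dd\lm,
    \qquad\text{where}\quad
    \Psi=\frac d2\log\det G .
\end{displaymath}
We identify the quotient $Q$ of $\Land$ by translations with $\{\lm\in\Land:x_1=0\}$. Brownian motion projects to a diffusion on $Q$ which is symmetric with respect to the measure $\db m=\e^{-\Psi}\dd x_2\cdots\db x_n$.

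For a finite set $Z\subset\R^d$, the power function
\begin{displaymath}
    P(x\,|\,Z)=\sup\{f(x):\|f\|_s\leq1,\ f|_Z=0\}
\end{displaymath}
is the distance in $H^s$ from $k(\cdot-x)$ to the span of $k(\cdot-z)$ for $z\in Z$. It does not increase when $Z$ grows. As $G$ is a Gram matrix,
\begin{equation}\label{eq:chain}
    \Psi(\lm)=d\sum_{j=1}^n\log P(x_j\,|\,x_1,\dots,x_{j-1}).
\end{equation}

\begin{lemma}\label{lem:volume}
    Let $\nu>0$ and $R>0$.
    \begin{enumerate}[\rm (i)]
        \item We have $P(x\,|\,Z)\geq c\min(1,\dist(x,Z))^\nu$.
        \item If $\diam(\lm)\leq R$ then $\Psi(\lm)\leq C_Rn-\nu\log n!$.
        \item For $\eta\in(0,1)$ and $\theta=(1-\eta)/\nu$,
        \begin{displaymath}
            \int_{Q\cap\{\diam<R\}}\e^{-\theta\Psi}\dd x_2\cdots\db x_n\leq C_{R,\eta}^n\,(n!)^{1-\eta}.
        \end{displaymath}
    \end{enumerate}
\end{lemma}
\begin{proof}
    A fixed bump function rescaled to radius $\delta\leq1$ has $H^s$-norm at most $C\delta^{-\nu}$, which proves~(i).

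    Let $N$ be the dimension of the space of polynomials of degree less than $s$. If $n>N$ then, by the pigeonhole principle, some ball of radius $C_Rn^{-1/d}$ contains $N+1$ landmarks. There are coefficients $c_i$, indexed by these landmarks, such that $\sum c_ip(x_i)=0$ for all those polynomials $p$ and $\max|c_i|=c_{i_0}=1$ for some $i_0$. By~\eqref{eq:BH}, we have $|\sum c_if(x_i)|\leq C_Rn^{-\nu/d}\|f\|_s$. Hence, the power function of $x_{i_0}$ with respect to all other landmarks is at most $C_Rn^{-\nu/d}$. For $n\leq N$, the same bound follows from $P\leq\sqrt{k(0)}$. Removing $x_{i_0}$ and using induction in~\eqref{eq:chain} gives~(ii).

    For~(iii), we use~(i) and split the integral according to whether $x$ is within distance $j^{-1/d}$ of one of $x_1,\dots,x_{j-1}$. This yields
    \begin{displaymath}
        \int_{|x|<R}P(x\,|\,x_1,\dots,x_{j-1})^{-\theta d}\dd x
        \leq Cj\int_0^{j^{-1/d}}r^{\eta d-1}\dd r+C_Rj^{1-\eta}\leq C_{R,\eta}\,j^{1-\eta}.
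    \end{displaymath}
    It remains to insert~\eqref{eq:chain} and to integrate over $x_n,\dots,x_2$ in this order.
\end{proof}

\section{Control for the drift of Brownian motion}
\label{sec:drift}

\noindent
We express the drift through two vector fields on $\R^d$ and derive bounds which do not deteriorate near collisions. Throughout Sections~\ref{sec:drift} to~\ref{sec:paths}, we assume that $\nu>1$.

A vector field $v$ on $\R^d$ acts on functions on $\Land$ by $vF=\sum_i\langle v(x_i),\nabla_iF\rangle$. For $\lm\in\Land$, we define vector fields in $H^s$ by
\begin{displaymath}
    J=-\sum_{i=1}^n\nabla k(\cdot-x_i),
    \qquad
    S=\sum_{i=1}^nk(\cdot-x_i)\nabla_i\Psi(\lm),
    \qquad
    E=S-\nu J,
\end{displaymath}
and we write $J_\lm,S_\lm,E_\lm$ if the configuration needs to be specified. We call $E$ the defect. By the reproducing property,
\begin{equation}\label{eq:JS}
    \langle J,v\rangle_s=\sum_{i=1}^n\dv v(x_i),
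    \qquad
    \langle S,v\rangle_s=v\Psi,
    \qquad
    \|S\|_s^2=|\nabla\Psi|_g^2 .
\end{equation}
Expanding $\Delta_gF=\e^{\Psi}\sum_{i,j}\nabla_i\cdot(\e^{-\Psi}k(x_i-x_j)\nabla_jF)$ and using $\nabla k(0)=0$, we obtain
\begin{equation}\label{eq:generator}
    \Delta_gF=\cL F+(J-S)F,
    \qquad\text{where}\quad
    \cL=\sum_{i,j=1}^nk(x_i-x_j)\,\nabla_i\cdot\nabla_j .
\end{equation}
The landmarks therefore drift along $\frac12(J-S)$, which is the sum of~\eqref{eq:meanfield} and $-\frac12E$.

Let $\Lambda=(\operatorname{Id}-\Delta)^{-s}$, and let $u_1,\dots,u_n$ be a basis of the real span of $\delta_{x_1},\dots,\delta_{x_n}$ which is orthonormal in $H^{-s}$. If $A\colon H^{-s}\to H^s$ is bounded with continuous integral kernel $a$, and $A(\lm)$ is the matrix with entries $a(x_i,x_j)$, then
\begin{equation}\label{eq:trace}
    \tr\left(G^{-1}A(\lm)\right)=\sum_{l=1}^n\langle Au_l,u_l\rangle .
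\end{equation}

We apply this to derivatives of $G$. For a vector field $v\in C_c^\infty$, let $\partial_v=\langle v,\nabla\rangle$, with formal adjoint $\partial_v^*=-\partial_v-\dv v$. Since $k\in C^2$, we have $vG=A_1(\lm)$ and $v(vG)=A_2(\lm)$ for
\begin{displaymath}
    A_1=\partial_v\Lambda+\Lambda\partial_v^*=[\partial_v,\Lambda]-\Lambda\circ\dv v,
    \qquad
    A_2=[\partial_v,A_1]-A_1\circ\dv v .
\end{displaymath}
By the calculus of pseudodifferential operators~\cite[Section~18.1]{Hormander}, both $A_1$ and $A_2$ have order $-2s$ and so are bounded from $H^{-s}$ to $H^s$. Up to a symbol of order $-2s-1$, the symbol of $A_1$ is
\begin{equation}\label{eq:symbol}
    \left(2s\,\frac{\langle Dv(x)\xi,\xi\rangle}{1+|\xi|^2}-\dv v(x)\right)\widehat k(\xi).
\end{equation}

\begin{lemma}\label{lem:bounds}
    For all $n\geq2$, all $\lm\in\Land$ and every vector field $v\in C_c^\infty$, we have
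    \begin{displaymath}
        \|J\|_s+\|S\|_s+\|E\|_s\leq Cn,
        \qquad
        v(v\Psi)\leq C_vn,
        \qquad
        \cL\Psi\leq Cn .
    \end{displaymath}
\end{lemma}
\begin{proof}
    The bound for $J$ follows from $\nabla k\in H^s$. To bound $S$, we use the Kato--Ponce inequality~\cite{KP}, which states that
    \begin{displaymath}
        \left\|\Lambda^{-1/2}(ab)-a\Lambda^{-1/2}b\right\|_0\leq C\left(\|\nabla a\|_{L^\infty}\|b\|_{s-1}+\|a\|_s\|b\|_{L^\infty}\right).
    \end{displaymath}
    Together with an integration by parts and $s>1+\frac d2$, it implies that, for $f\in H^{s+1}$,
    \begin{displaymath}
        |\langle\partial_vf,f\rangle_s|\leq C\|v\|_s\|f\|_s^2 .
    \end{displaymath}
    The functions $f_l=\Lambda u_l$ lie in $H^{s+1}$ and satisfy $\|f_l\|_s=1$ as well as $\langle A_1u_l,u_l\rangle=2\langle\partial_vf_l,f_l\rangle_s$. By~\eqref{eq:trace}, we get $|v\Psi|=\frac d2|\tr(G^{-1}vG)|\leq Cn\|v\|_s$. In view of~\eqref{eq:JS}, this bounds $S$, and hence $E$.

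    Since $\log\det$ is concave on positive-definite matrices,
    \begin{displaymath}
        v(v\Psi)\leq\frac d2\tr\left(G^{-1}v(vG)\right)
        \quad\text{and}\quad
        \cL\Psi\leq\frac d2\tr\left(G^{-1}\cL G\right).
    \end{displaymath}
    The second claim thus follows from~\eqref{eq:trace} applied to $A_2$. The entries of $\cL G$ are $2w(x_i-x_j)$ with $w=(k(0)-k)\Delta k$. For the third claim, it therefore suffices to show that $\widehat w\leq C\widehat k$, as this gives $\cL G\leq CG$ as quadratic forms. With $a(\xi)=|\xi|^2\widehat k(\xi)$, which is integrable because $\nu>1$, we have
    \begin{displaymath}
        \widehat w(\xi)=\frac1{(2\pi)^d}\int\widehat k(\zeta)\left(a(\xi-\zeta)-a(\xi)\right)\db\zeta .
    \end{displaymath}
    On $|\zeta|\leq|\xi|/2$, we expand $a$ around $\xi$. The linear term integrates to zero, and $|D^2a|\leq C\widehat k$ bounds the contribution of the remainder by $C\widehat k(\xi)\int a$. On $|\zeta|>|\xi|/2$, we drop the term $-a(\xi)$ and use $\widehat k(\zeta)\leq C\widehat k(\xi)$ to get the same bound.
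\end{proof}

On a configuration of small diameter, the field $J$ acts almost as a dilation. The next lemma shows that the defect is then almost orthogonal to $J$, however the landmarks are arranged.

\begin{lemma}\label{lem:small}
    For every $\eta>0$, there exist $r_0>0$ and $n_1$ such that, for all $n\geq n_1$ and all $\lm\in\Land$ with $\diam(\lm)\leq r_0$,
    \begin{displaymath}
        |\langle E,J\rangle_s|\leq\eta n^2 .
    \end{displaymath}
\end{lemma}
\begin{proof}
    We may assume that $x_1=0$ and $r_0\leq1$. By continuity of translations in $H^s$, the norm $\|J/n+\nabla k\|_s$ is small if $r_0$ is small. We can further approximate $-\nabla k$ in $H^s$ by an $O(d)$-equivariant field $v\in C_c^\infty$, for which $Dv(0)=\lambda I_d$ with some $\lambda\in\R$. As $\|E\|_s\leq Cn$, it suffices to show, for a fixed such $v$ and uniformly in $\lm$, that
    \begin{equation}\label{eq:smallv}
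        |\langle E,v\rangle_s|\leq C_vr_0n+C_{v,r_0}\,o(n).
    \end{equation}

    By~\eqref{eq:symbol} and $2s-d=2\nu$, we can write
    \begin{displaymath}
        A_1=2\nu\lambda\Lambda+\sum_{a,b=1}^d h_{ab}B_{ab}+B_0,
    \end{displaymath}
    where $h=Dv-\lambda I_d$, the $B_{ab}$ are Fourier multipliers of order $-2s$, and $B_0$ has order $-2s-1$. Let $\chi$ be a smooth function with values in $[0,1]$ which equals one on $|x|\leq r_0$ and vanishes on $|x|\geq2r_0$. Then $h_{ab}u_l=\chi h_{ab}u_l$ and $|\chi h_{ab}|\leq C_vr_0$. Since the commutator of $\Lambda^{1/2}$ with $\chi h_{ab}$ has order $-s-1$,
    \begin{displaymath}
        \|h_{ab}u_l\|_{-s}\leq C_vr_0+C_{v,r_0}\|u_l\|_{-s-1}.
    \end{displaymath}
    It follows that $|\langle A_1u_l,u_l\rangle-2\nu\lambda|$ obeys a bound of the same form.

    The distributions in $H^{-s}$ supported in the closed unit ball embed compactly into $H^{-s-1}$. As the $u_l$ are orthonormal, $\sum_l\|u_l\|_{-s-1}^2$ is at most the sum of the $n$ largest squared singular values of this embedding, which is $o(n)$. The Cauchy--Schwarz inequality and~\eqref{eq:trace} now give
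    \begin{displaymath}
        |v\Psi-\nu d\lambda n|\leq C_vr_0n+C_{v,r_0}\,o(n).
    \end{displaymath}
    Together with $|\sum_i\dv v(x_i)-d\lambda n|\leq C_vr_0n$ and~\eqref{eq:JS}, this proves~\eqref{eq:smallv}.
\end{proof}

\section{Volume form at randomly sampled landmarks}
\label{sec:random}

\noindent
We determine how $\Psi$ changes when a random sample is deformed, and we deduce that the defect is negligible at such configurations. The first step is to show that the power function is determined by nearby landmarks.

We identify locally finite subsets of $\R^d$ with counting measures and use the vague topology. For such a set $Z$ with $0\notin Z$, let
\begin{displaymath}
    \cI(Z)=\inf\left\{[f]_s^2:f\in H^s\text{ has compact support},\ f(0)=1,\ f|_Z=0\right\}.
\end{displaymath}
This is finite and satisfies $\cI(\lambda Z)=\lambda^{-2\nu}\cI(Z)$ for $\lambda>0$.

\begin{lemma}\label{lem:screening}
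    Let $Z$ be locally finite with $0\notin Z$ and $\dist(x,Z)=o(|x|)$ as $|x|\to\infty$. Suppose that finite sets $Z_j$ converge to $Z$ and that $h_j>0$ tends to zero. Then
    \begin{displaymath}
        h_j^{2\nu}P(0\,|\,h_jZ_j)^{-2}\to\cI(Z)>0 .
    \end{displaymath}
\end{lemma}
\begin{proof}
    Let $B$ be the ball of radius $2$ around the origin. Fix a smooth function $\chi$ supported in the unit ball with $0\leq\chi\leq1=\chi(0)$. We first claim that, for every $\eta>0$, there is $\delta>0$ such that
    \begin{equation}\label{eq:cutoff}
        [\chi f]_s\leq(1+\eta)[f]_s
    \end{equation}
    whenever $f\in H^s$ has a zero within distance $\delta$ of each point of $B$.

    Consider a sequence of such functions $f_l$ with $[f_l]_s=1$ and $\delta_l\to0$. There are polynomials $p_l$ of degree less than $s$ for which $f_l-p_l$ is bounded in $H^s(B)$, and thus uniformly on $B$. The $p_l$ are then bounded on increasingly dense subsets of $B$, and so they form a bounded sequence. Hence, $f_l$ is bounded in $H^s(B)$ and equicontinuous on $B$. Its zeros force $f_l\to0$ uniformly on $B$, and therefore in $H^r(B)$ for every $r<s$. If $s$ is an integer, the Leibniz rule gives $\limsup[\chi f_l]_s\leq1$. Otherwise, let $\vartheta=s-\lfloor s\rfloor$. Then $[f]_s^2$ is a positive linear combination of the integrals
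    \begin{displaymath}
        \iint\frac{|w(x)-w(y)|^2}{|x-y|^{d+2\vartheta}}\dd x\dd y,
    \end{displaymath}
    where $w$ runs through the derivatives of $f$ of order $\lfloor s\rfloor$. For $f=\chi f_l$, the terms in which a derivative falls on $\chi$ are controlled by $\|f_l\|_{H^{s-1}(B)}\to0$. For the remaining terms, where $w$ is now a derivative of $f_l$, we use
    \begin{displaymath}
        |(\chi w)(x)-(\chi w)(y)|\leq|w(x)-w(y)|+|\chi(x)-\chi(y)|\left(|w1_B|(x)+|w1_B|(y)\right).
    \end{displaymath}
    The second summand contributes at most $C\|w\|_{L^2(B)}\to0$ to the seminorm. Again $\limsup[\chi f_l]_s\leq1$, and the claim follows.

    By scaling, $h_j^{2\nu}P(0\,|\,h_jZ_j)^{-2}$ equals
    \begin{displaymath}
        I_j=\min\left\{\frac1{(2\pi)^d}\int(h_j^2+|\xi|^2)^s|\widehat f(\xi)|^2\dd\xi: f(0)=1,\ f|_{Z_j}=0\right\}.
    \end{displaymath}
    Let $f$ be admissible for $\cI(Z)$. Near its support, the points of $Z_j$ converge to finitely many distinct zeros of $f$. Subtracting bump functions of fixed width and vanishing height, we obtain functions admissible for $I_j$ which converge to $f$ in $H^s$. Thus, $\limsup I_j\leq\cI(Z)$.

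    Conversely, let $f_j$ be a minimizer for $I_j$, and let $\eta$ and $\delta$ be as in~\eqref{eq:cutoff}. For a sufficiently large $L$ and all large $j$, each point of $LB$ is within distance $\delta L$ of both $Z$ and $Z_j$. By scaling~\eqref{eq:cutoff}, we get $[\chi(\cdot/L)f_j]_s^2\leq(1+\eta)^2I_j$. The functions $\chi(\cdot/L)f_j$ have a common compact support, so they are bounded in $H^s$. Every subsequence has a further subsequence converging weakly and uniformly to a function admissible for $\cI(Z)$. Therefore, $\cI(Z)\leq(1+\eta)^2\liminf I_j$. Finally, every admissible $f$ satisfies $1\leq C_L[\chi(\cdot/L)f]_s\leq C_L(1+\eta)[f]_s$, which shows that $\cI(Z)>0$.
\end{proof}

Let $\mu$ and $z_1,z_2,\dots$ be as in Theorem~\ref{thm:main}, and put $\lmz^n=(z_1,\dots,z_n)$. Let $\phi$ be an orientation-preserving $C^1$-diffeomorphism of $\R^d$. We say that configurations $\lm^n\in\Land$, given for an infinite set of integers $n$, \emph{follow} $\phi$ if the errors $e_i^n=x_i^n-\phi(z_i)$ satisfy
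\begin{displaymath}
    \max_i|e_i^n|+\max_{i\neq j}\frac{|e_i^n-e_j^n|}{|z_i-z_j|}\to0 .
\end{displaymath}
In this case, the maps $z_i\mapsto x_i^n$ are uniformly bi-Lipschitz for large $n$. In the next two lemmas, the exceptional null set does not depend on $\phi$ or on $\lm^n$. This allows us to apply them to deformations that depend on the sample.

\begin{lemma}\label{lem:lln}
    Almost surely, whenever configurations $\lm^n$ follow a diffeomorphism $\phi$, we have
    \begin{displaymath}
        \frac{\Psi(\lm^n)-\Psi(\lmz^n)}n\to\nu\int\log\det D\phi\dd\mu .
    \end{displaymath}
\end{lemma}
\begin{proof}
    Set $Z_j=\{j^{1/d}(z_i-z_j):i<j\}$ and $\ell_j=-\log\min(1,\dist(0,Z_j))$. Let $z$ have law $\mu$ and, given $z$, let $Z$ be a homogeneous Poisson process whose intensity is the density of $\mu$ at $z$. We claim that, almost surely,
    \begin{equation}\label{eq:poisson}
        \frac1n\sum_{j=1}^n\delta_{(z_j,Z_j)}\to\operatorname{Law}(z,Z)\text{ weakly}
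        \quad\text{and}\quad
        \sup_n\frac1n\sum_{j=1}^n\ell_j^2<\infty .
    \end{equation}
    Let $F$ be bounded and continuous, and suppose that it depends on its second argument only through the points in a fixed ball. Put $F_j=\Ex[F(z_j,Z_j)\,|\,z_1,\dots,z_{j-1}]$. Since the density is bounded, changing one sample point changes $F_j$ by at most $C_{F,\mu}/j$. By the bounded differences inequality, $F_j-\Ex F_j\to0$ almost surely. The Poisson limit theorem at Lebesgue points of the density gives $\Ex F_j\to\Ex F(z,Z)$. The strong law for bounded martingale differences then shows that the averages of $F(z_j,Z_j)$ converge to $\Ex F(z,Z)$. Countably many such $F$ determine weak convergence, which proves the first part of~\eqref{eq:poisson}. For the second part, note that $\Pb(\ell_j>t\,|\,z_1,\dots,z_{j-1})\leq C_\mu\e^{-dt}$. All conditional moments of $\ell_j$ are thus bounded, and the strong law for martingale differences applies again.

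    Fix a sample satisfying~\eqref{eq:poisson}, suppose that $\lm^n$ follow $\phi$, and set
    \begin{displaymath}
        a_{n,j}=\nu\log j+d\log P(x_j^n\,|\,x_1^n,\dots,x_{j-1}^n).
    \end{displaymath}
    By Skorokhod's representation theorem, we can realize indices $j=j(n)$, uniform on $\{1,\dots,n\}$, such that $j\to\infty$ and $(z_j,Z_j)\to(z,Z)$ almost surely. The sets $\{j^{1/d}(x_i^n-x_j^n):i<j\}$ then converge to $D\phi(z)Z$. This is a Poisson process of positive intensity, so it almost surely satisfies the assumptions of Lemma~\ref{lem:screening}. Hence,
    \begin{equation}\label{eq:locallimit}
        a_{n,j}\to-\frac d2\log\cI(D\phi(z)Z).
    \end{equation}

    These random variables are uniformly integrable. Indeed, allowing constants to depend on $\phi$ and $\mu$, Lemma~\ref{lem:volume}(i) gives $a_{n,j}\geq-C-\nu d\ell_j$, and the lower tail is controlled by~\eqref{eq:poisson}. For a non-empty set $I\subset\{1,\dots,n\}$, monotonicity of the power function and Lemma~\ref{lem:volume}(ii) give
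    \begin{displaymath}
        \sum_{j\in I}a_{n,j}\leq\nu|I|\log n+\Psi\left((x_j^n)_{j\in I}\right)\leq|I|\left(C+\nu\log\frac n{|I|}\right).
    \end{displaymath}
    For $I=\{j:a_{n,j}>M\}$, this first shows that $|I|/n\leq\e^{-(M-C)/\nu}$, and then that $\frac1n\sum_{j\in I}a_{n,j}\to0$ as $M\to\infty$, uniformly in $n$.

    We may therefore take expectations in~\eqref{eq:locallimit}. Given $z$, the process $D\phi(z)Z$ has the same law as $(\det D\phi(z))^{1/d}Z$. By~\eqref{eq:chain} and the homogeneity of $\cI$,
    \begin{displaymath}
        \frac{\Psi(\lm^n)+\nu\log n!}n\to\nu\int\log\det D\phi\dd\mu-\frac d2\,\Ex\log\cI(Z),
    \end{displaymath}
    and the limit is finite. We conclude by subtracting the same statement for the configurations $\lmz^n$, which follow the identity.
\end{proof}

\begin{lemma}\label{lem:defect}
    Almost surely, whenever configurations $\lm^n$ follow a diffeomorphism $\phi$, we have
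    \begin{displaymath}
        \frac{J_{\lm^n}}n\to-\int\nabla k(\cdot-\phi(z))\,\mu(\db z)\text{ strongly}
        \quad\text{and}\quad
        \frac{E_{\lm^n}}n\to0\text{ weakly in }H^s.
    \end{displaymath}
\end{lemma}
\begin{proof}
    The first limit holds because the empirical measures of $\lm^n$ converge to $\phi_*\mu$ and $x\mapsto\nabla k(\cdot-x)$ is continuous with values in $H^s$.

    Let $v\in C_c^\infty$ be a vector field with flow $\varphi_t$. The configurations $\varphi_t.\lm^n=(\varphi_t(x_i^n))_i$ follow $\varphi_t\circ\phi$. By Lemma~\ref{lem:bounds}, we have, for all $t\in\R$,
    \begin{displaymath}
        \frac{\Psi(\varphi_t.\lm^n)-\Psi(\lm^n)}n\leq t\,\frac{v\Psi(\lm^n)}n+C_vt^2 .
    \end{displaymath}
    By Lemma~\ref{lem:lln}, the left-hand side converges to $t\nu\int(\dv v)\circ\phi\dd\mu+O(t^2)$. Letting $t\to0$ from both sides, we find that $v\Psi(\lm^n)/n\to\nu\int(\dv v)\circ\phi\dd\mu$. By~\eqref{eq:JS}, this means that $\langle E_{\lm^n},v\rangle_s/n\to0$. As $E_{\lm^n}/n$ is bounded in $H^s$, weak convergence follows.
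\end{proof}

\section{Short-time and long-time controls along Brownian paths}
\label{sec:paths}

\noindent
We show that the configuration becomes small in a time of order $1/n$, and we then derive a bound involving the defect which holds for as long as the configuration stays bounded.

We work in the setting of Theorem~\ref{thm:main}. By~\cite[Corollary~1.3]{HS}, the manifold $(\Land,g)$ is stochastically complete for $s\geq1+\frac d2$, so $X$ exists for all times. Let $Y_t=X_{t/n}$, and write $J_t,S_t,E_t$ for the vector fields at the configuration $Y_t$. By~\eqref{eq:generator},
\begin{equation}\label{eq:sde}
    \db Y_t^i=b_t(Y_t^i)\dd t+\db M_t^i,
    \qquad
    b_t=-\frac{\nu-1}{2n}J_t-\frac1{2n}E_t,
\end{equation}
where the martingales $M^i$ start at zero and have covariation $n^{-1}k(Y^i_t-Y^j_t)I_d\dd t$. By Lemma~\ref{lem:bounds}, the fields $b_t$ are bounded in $H^s$, and thus in $C_b^{1,\alpha}$, by a deterministic constant. With $Y^{ij}=Y^i-Y^j$, It\^o's formula gives
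\begin{equation}\label{eq:logdist}
    \log\frac{|Y_t^{ij}|}{|z_i-z_j|}=\int_0^t\beta_u^{ij}\dd u+N_t^{ij},
    \qquad
    \beta_t^{ij}=\frac{\langle Y_t^{ij},b_t(Y_t^i)-b_t(Y_t^j)\rangle}{|Y_t^{ij}|^2}.
\end{equation}
Here $|\beta^{ij}|\leq C$. Since $k(0)-k(x)\leq C|x|^2$, the process $N^{ij}$ is the sum of a martingale with quadratic variation at most $Ct/n$ and a term bounded by $Ct/n$.

A continuous martingale which starts at zero and has quadratic variation at most $Ct/n$ exceeds $a(1+t)$ at some time with probability at most $\exp(-2a^2n/C)$. By a union bound and the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{eq:noise}
    |M_t^i|+|N_t^{ij}|\leq n^{-1/4}(1+t)\quad\text{for all }t\geq0\text{ and all }i\neq j.
\end{equation}
We set $R_0=\diam(\supp\mu)$ and $c_0=\frac{\nu-1}2\kappa(R_0)\in(0,\gamma]$.

\begin{lemma}\label{lem:shorttime}
    For every $T>0$, we have almost surely
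    \begin{displaymath}
        \limsup_{n\to\infty}\,\sup_{t\leq T}\,\e^{c_0t}\diam(Y_t)\leq R_0
        \quad\text{and}\quad
        \lim_{n\to\infty}\frac1{n^2}\int_0^T|\langle E_t,J_t\rangle_s|\dd t=0 .
    \end{displaymath}
\end{lemma}
\begin{proof}
    By~\eqref{eq:logdist} and~\eqref{eq:noise}, almost surely for all large $n$, we have $|Y_t^{ij}|<C_T|z_i-z_j|$ for $t\leq T$. Stopped when this bound fails, the martingale $(M^i-M^j)/|z_i-z_j|$ has quadratic variation at most $C_T/n$ on $[0,T]$. As for~\eqref{eq:noise}, we deduce that, almost surely for all large $n$,
    \begin{equation}\label{eq:noisediff}
        \sup_{t\leq T}|M_t^i-M_t^j|\leq n^{-1/4}|z_i-z_j|\quad\text{for all }i\neq j.
    \end{equation}
    We now fix an outcome for which~\eqref{eq:noise}, \eqref{eq:noisediff} and Lemma~\ref{lem:defect} hold. It suffices to prove both claims along some subsequence of any given subsequence.

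    Let $\phi_t^n$ be the flow of the time-dependent vector field $b_t$, and set $e_t^i=Y_t^i-\phi_t^n(z_i)$. Gr\"onwall's inequality gives $|e_t^i|\leq C_Tn^{-1/4}$ on $[0,T]$. Writing increments of $b_t$ as integrals of $Db_t$ along segments and using the H\"older continuity of $Db_t$ together with~\eqref{eq:noisediff}, we further obtain
    \begin{displaymath}
        |e_t^i-e_t^j|\leq C\int_0^t|e_u^i-e_u^j|\dd u+C_Tn^{-\alpha/4}|z_i-z_j|,
    \end{displaymath}
    and so $|e_t^i-e_t^j|\leq C_Tn^{-\alpha/4}|z_i-z_j|$. The diffeomorphisms $\phi_t^n$ are uniformly bi-Lipschitz, and both $\phi^n$ and $D\phi^n$ are equicontinuous on $[0,T]\times\R^d$. Along a subsequence, they converge locally uniformly to $\phi$ and $D\phi$ for a family of orientation-preserving $C^1$-diffeomorphisms $\phi_t$. Thus, for every $t\leq T$, the configurations $Y_t$ follow $\phi_t$.

    Lemma~\ref{lem:defect} gives $\langle E_t,J_t\rangle_s/n^2\to0$ for every $t\leq T$, and the second claim follows by dominated convergence. The same lemma identifies the weak limit of $b_t$, which is also its locally uniform limit. Passing to the limit in the integral equation for $\phi^n$, we get
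    \begin{displaymath}
        \partial_t\phi_t(x)=\frac{\nu-1}2\int\nabla k(\phi_t(x)-y)\,\mu_t(\db y),
        \qquad \mu_t=(\phi_t)_*\mu .
    \end{displaymath}
    The diameter $R(t)$ of $\supp\mu_t$ is a Lipschitz function of $t$. Let it be differentiable at $t$ and attained by $p,q\in\supp\mu_t$, and put $w=(p-q)/|p-q|$. For all $y\in\supp\mu_t$, the numbers $\langle p-y,w\rangle$ and $\langle y-q,w\rangle$ are non-negative with sum $R(t)$. By~\eqref{eq:gradk},
    \begin{align*}
        R'(t)&=-\frac{\nu-1}2\int\left(\kappa(|p-y|)\langle p-y,w\rangle+\kappa(|y-q|)\langle y-q,w\rangle\right)\mu_t(\db y)\\
        &\leq-\frac{\nu-1}2\,\kappa(R(t))R(t).
    \end{align*}
    Hence, $R(t)\leq R_0\e^{-c_0t}$. As $Y_t^i-\phi_t(z_i)\to0$ uniformly in $i$ and $t\leq T$, this proves the first claim.
\end{proof}

The next lemma uses no information on the local arrangement of the landmarks at positive times. Let $\tau=\inf\{t\geq0:\diam(Y_t)\geq2R_0\}$.

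\begin{lemma}\label{lem:longtime}
    There is a constant $C_1=C_1(d,s)$ with the following property. For every $\eta\in(0,1)$, there exists $C_{\eta,\mu}$ such that, almost surely for all large $n$,
    \begin{displaymath}
        \frac1{n^2}\int_0^t\langle E_u,S_u\rangle_s\dd u\leq C_1\eta t+C_{\eta,\mu}
        \quad\text{for all }t<\tau .
    \end{displaymath}
\end{lemma}
\begin{proof}
    Set $\theta=(1-\eta)/\nu$ and define translation-invariant functions on $\Land$ by
    \begin{displaymath}
        \psi=\e^{(1-\theta)\Psi}
        \quad\text{and}\quad
        W=-\frac{\Delta_g\psi}{2n\psi}.
    \end{displaymath}
    By~\eqref{eq:JS} and~\eqref{eq:generator},
    \begin{align*}
        \frac{\Delta_g\psi}\psi
        &=(1-\theta)\left(\cL\Psi+\langle J-S,S\rangle_s\right)+(1-\theta)^2\|S\|_s^2\\
        &=(1-\theta)\left(\cL\Psi-\frac1\nu\langle E,S\rangle_s+\frac\eta\nu\|S\|_s^2\right).
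    \end{align*}
    We have $1-\theta\geq1-1/\nu>0$. For $n\geq1/\eta$, Lemma~\ref{lem:bounds} therefore implies that
    \begin{equation}\label{eq:W}
        W\geq\frac{(1-\theta)n}{2\nu}\left(\frac{\langle E,S\rangle_s}{n^2}-C\eta\right).
    \end{equation}

    We regard $Y$ as a process on the quotient $Q$ and set $U=Q\cap\{\diam<2R_0\}$. The process killed on leaving $U$ is symmetric with respect to $m$, and the functional $\int_0^tW(Y_u)\dd u$ is invariant under time reversal. Moreover, $\psi(Y_t)\exp(\int_0^tW(Y_u)\dd u)$ is a positive local martingale and thus a supermartingale. It follows that, for every $t\geq0$,
    \begin{align*}
        \int_U\psi(\lm)\,\Ex_\lm\left[\e^{\int_0^tW(Y_u)\dd u};\,t<\tau\right]m(\db\lm)
        &=\int_U\Ex_\lm\left[\psi(Y_t)\e^{\int_0^tW(Y_u)\dd u};\,t<\tau\right]m(\db\lm)\\
        &\leq\int_U\psi\dd m .
    \end{align*}
    The measure $\psi\dd m$ has Lebesgue density $\e^{-\theta\Psi}$. By Lemma~\ref{lem:volume}, this density is at least $c_\mu^n(n!)^{1-\eta}$ on $U$, whereas its integral over $U$ is at most $C_{\eta,\mu}^n(n!)^{1-\eta}$. The law of $Y_0$ on $Q$ is concentrated on $U$ and has Lebesgue density at most $C_\mu^n$. The factorials cancel, and we obtain a constant $A=A(d,s,\eta,\mu)$ such that, for all $t\geq0$,
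    \begin{displaymath}
        \Ex\left[\e^{\int_0^tW(Y_u)\dd u};\,t<\tau\right]\leq\e^{An}.
    \end{displaymath}
    By Markov's inequality, for all integers $l\geq0$,
    \begin{displaymath}
        \Pb\left(l<\tau\text{ and }\int_0^lW(Y_u)\dd u>n(A+1+\eta l)\right)\leq\e^{-n(1+\eta l)}.
    \end{displaymath}
    The right-hand side is summable over both $l$ and $n$. The Borel--Cantelli lemma and~\eqref{eq:W} give the claim for integer times. It extends to all times because $|\langle E,S\rangle_s|\leq Cn^2$.
\end{proof}

\section{Volume near collisions for metrics of low order}
\label{sec:rough}

\noindent
We construct cut-off functions of small energy around the collision set. In this section, we assume that $d\geq2$ and $\nu\leq1$, and constants may depend on $n$. In the critical case, we need a logarithmic improvement of Lemma~\ref{lem:volume}(i).

\begin{lemma}\label{lem:critical}
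    Let $\nu=1$. Suppose that $y\in Z$ is at distance at least $\varrho\in(0,1]$ from all other points of the finite set $Z$, and that $0<\delta=|x-y|=\dist(x,Z)\leq\varrho$. Then
    \begin{displaymath}
        P(x\,|\,Z)^2\geq c\,\delta^2\left(1+\log\frac\varrho\delta\right).
    \end{displaymath}
\end{lemma}
\begin{proof}
    Assume that $y=0$, and let $L$ be the largest integer with $2^L\delta\leq\varrho$. By Lemma~\ref{lem:volume}(i), we may suppose that $L\geq1$. Let $\chi$ be smooth, equal to one on the closed unit ball and supported in the open ball of radius $2$. For $0\leq l<L$ and $r_l=2^l\delta$, set $f_l(w)=\delta^{-1}\langle w,x\rangle\chi(w/r_l)$. Since $s=1+\frac d2$, scaling gives $\|f_l\|_{s-1}\leq Cr_l$ and $\|f_l\|_{s+1}\leq C/r_l$. Hence, $|\langle f_l,f_{l'}\rangle_s|\leq C2^{-|l-l'|}$. The sum $f=\sum_lf_l$ vanishes on $Z$ and satisfies $f(x)=L\delta$ as well as $\|f\|_s^2\leq CL$, which proves the lemma.
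\end{proof}

Let $q(\lm)=\min_{i\neq j}|x_i-x_j|$. For $T\geq2$, we define
\begin{displaymath}
    \zeta_T=\min\left(1,\max\left(0,2+\frac{\log q}T\right)\right)
    \quad\text{and}\quad
    \omega(\lm)=\exp\left(-\sum_{i=1}^n|x_i|\right).
\end{displaymath}
The functions $\zeta_T$ vanish on $\{q\leq\e^{-2T}\}$ and increase to one as $T\to\infty$.

\begin{lemma}\label{lem:capacity}
    We have $\int\zeta_T^2\,\omega\dd\vol_g<\infty$ and, as $T\to\infty$,
    \begin{displaymath}
        \int|\nabla\zeta_T|_g^2\,\omega\dd\vol_g\to0 .
    \end{displaymath}
\end{lemma}
\begin{proof}
    The first claim follows from~\eqref{eq:chain} and Lemma~\ref{lem:volume}(i). For the second, note that the function $|x_i-x_j|$ has squared gradient $2(k(0)-k(x_i-x_j))$. By~\eqref{eq:roughkernel}, we have almost everywhere on $\{\e^{-2T}<q<\e^{-T}\}$ that
    \begin{displaymath}
        |\nabla\zeta_T|_g^2\leq
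        \begin{cases}
            CT^{-2}q^{2\nu-2}, & \nu<1,\\
            CT^{-1}, & \nu=1,
        \end{cases}
    \end{displaymath}
    and the gradient vanishes almost everywhere outside this set.

    Let $\delta_j=\dist(x_j,\{x_1,\dots,x_{j-1}\})$ and $P_j=P(x_j\,|\,x_1,\dots,x_{j-1})$. By repeatedly picking a landmark farthest from those already picked, every configuration can be relabeled such that $\delta_2\geq\dots\geq\delta_n=q$. By symmetry, it suffices to integrate over configurations with this property. For these, the points $x_1,\dots,x_{j-1}$ are at mutual distance at least $\delta_j$. We use $\e^{-\Psi}=\prod_jP_j^{-d}$ and integrate over $x_n,\dots,x_1$ in this order.

    If $\nu<1$, Lemma~\ref{lem:volume}(i) bounds the integral over $x_n$, including the gradient, by
    \begin{displaymath}
        \frac C{T^2}\int_{\e^{-2T}}^{\e^{-T}}r^{(d-2)(1-\nu)}\,\frac{\db r}r\leq\frac CT .
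    \end{displaymath}
    Each of the other integrals $\int P_j^{-d}\e^{-|x_j|}\dd x_j$ is bounded because $\nu d<d$.

    If $\nu=1$, we split the integral over $x_j$ according to the nearest earlier landmark $y$. Let $\varrho$ be the minimum of $1$ and the distance from $y$ to the other earlier landmarks. The part where $\delta_j>1$ is bounded. On the rest, we have $\e^{-2T}\leq\delta_j\leq\varrho$, and Lemma~\ref{lem:critical} gives the bound
    \begin{displaymath}
        C\int_{\e^{-2T}}^\varrho\left(1+\log\frac\varrho r\right)^{-d/2}\frac{\db r}r\leq C\log T .
    \end{displaymath}
    The total is therefore at most $C(\log T)^{n-1}/T$.
\end{proof}

\section{Collapse arguments}
\label{sec:proofs}

\noindent
We now prove the results stated in the introduction. For Theorem~\ref{thm:main}, Lemma~\ref{lem:shorttime} brings the configuration to a small diameter. There, Lemma~\ref{lem:small} turns Lemma~\ref{lem:longtime} into a bound for the squared norm of the defect, and this bound in turn keeps the diameter small.

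\begin{proof}[Proof of Theorem~\ref{thm:main}]
    We will choose $\eta\in(0,1)$ and then $T>0$, both deterministic. Given $\eta$, let $r_0\in(0,R_0)$ be as in Lemma~\ref{lem:small} and so small that $|D^2k(x)+\kappa(0)I_d|\leq\eta$ for $|x|\leq r_0$. If $\diam(Y_t)\leq r_0$ then $DJ_t/n$ is within $\eta$ of $\kappa(0)I_d$ on the convex hull of the landmarks. By~\eqref{eq:gradk}, \eqref{eq:sde} and~\eqref{eq:logdist}, we then have
    \begin{equation}\label{eq:beta}
        |\beta_t^{ij}+\gamma|\leq C\left(\eta+\frac{\|E_t\|_s}n\right).
    \end{equation}

    Let $T$ satisfy $2R_0\e^{-c_0T}<r_0$. All statements below hold almost surely for all large $n$. By Lemma~\ref{lem:shorttime}, we have
    \begin{displaymath}
        \tau>T,
        \qquad
        \diam(Y_T)\leq2R_0\e^{-c_0T},
        \qquad
        \frac\nu{n^2}\int_0^T|\langle E_u,J_u\rangle_s|\dd u\leq1 .
    \end{displaymath}
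    Set $\tau_*=\inf\{t\geq T:\diam(Y_t)\geq r_0\}$, so that $T<\tau_*\leq\tau$. We use the identity
    \begin{displaymath}
        \|E\|_s^2=\langle E,S\rangle_s-\nu\langle E,J\rangle_s .
    \end{displaymath}
    Applying Lemma~\ref{lem:longtime} on $[0,t]$ and Lemma~\ref{lem:small} on $[T,t]$, we find that, for $T\leq t<\tau_*$,
    \begin{displaymath}
        \frac1{n^2}\int_0^t\|E_u\|_s^2\dd u\leq(C_1+\nu)\eta t+C_{\eta,\mu}+1 .
    \end{displaymath}
    We combine this with $a\leq\sqrt\eta+a^2/\sqrt\eta$ for $a=\|E_u\|_s/n$, and with~\eqref{eq:logdist}, \eqref{eq:noise} and~\eqref{eq:beta}. This shows that, for $T\leq t<\tau_*$ and all $i\neq j$,
    \begin{equation}\label{eq:key}
        \left|\log\frac{|Y_t^{ij}|}{|Y_T^{ij}|}+\gamma(t-T)\right|\leq C_2\sqrt\eta\,t+C_3 ,
    \end{equation}
    where $C_2=C_2(d,s)$ and $C_3=C_3(d,s,\eta,\mu)$. Neither constant depends on $T$.

    Now choose $\eta$ such that $C_2\sqrt\eta\leq\eps c_0/2$. Since $c_0\leq\gamma$, it follows from~\eqref{eq:key} that, for $T\leq t<\tau_*$,
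    \begin{displaymath}
        \diam(Y_t)\leq2R_0\exp\left(-c_0T-\gamma(t-T)+\frac{c_0t}2+C_3\right)\leq2R_0\exp\left(C_3-\frac{c_0T}2\right).
    \end{displaymath}
    We choose $T$ so large that the right-hand side is less than $r_0$. By continuity of paths, this forces $\tau_*=\infty$. Hence,~\eqref{eq:key} holds for all $t\geq T$. On $[0,T]$, the left-hand side of the first equation in~\eqref{eq:logdist} is bounded in absolute value by $C(1+T)$. Altogether, for all $t\geq0$ and all $i\neq j$,
    \begin{displaymath}
        \left|\log\frac{|Y_t^{ij}|}{|z_i-z_j|}+\gamma t\right|\leq\eps\gamma t+C(1+T)+C_3 .
    \end{displaymath}
    As $X_t=Y_{nt}$, this is~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
    By~\cite[Theorem~6.2]{Grigoryan}, a connected Riemannian manifold, geodesically complete or not, is stochastically complete if for some $\lambda>0$ the only bounded solution of $\Delta_gF=\lambda F$ is zero. Let $F$ be such a solution with $\lambda=n^2k(0)$. For every compactly supported Lipschitz function $\zeta$, integration by parts gives
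    \begin{displaymath}
        \lambda\int F^2\zeta^2\dd\vol_g\leq\int F^2|\nabla\zeta|_g^2\dd\vol_g .
    \end{displaymath}
    We take $\zeta=\zeta_T\max(\sqrt\omega-a,0)$ and let $a\downarrow0$. Each function $|x_i|$ has squared gradient $k(0)$, so that $|\nabla\sqrt\omega|_g^2\leq\lambda\omega/4$. Using Lemma~\ref{lem:capacity}, we obtain
    \begin{displaymath}
        \frac\lambda2\int F^2\zeta_T^2\,\omega\dd\vol_g\leq2\sup F^2\int|\nabla\zeta_T|_g^2\,\omega\dd\vol_g\to0 .
    \end{displaymath}
    Thus, $F=0$ and Brownian motion exists for all times.

    For $R>0$, let $U=\{\lm\in Q:\sum_i|x_i|^2<R^2\}$. This is a ball with subspaces of codimension $d\geq2$ removed, so it is connected. Let $F(\lm)$ now denote the probability that the projected process started from $\lm$ never leaves $U$. The function $F$ is bounded and harmonic in $U$. As the boundary of $U$ in $Q$ is smooth, $F$ is smooth up to this boundary and vanishes there. The support of $\zeta_T$ meets the closure of $U$ in a compact subset of $Q$. Testing $\Delta_gF=0$ against $\zeta_T^2F$, we get
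    \begin{displaymath}
        \int_U\zeta_T^2|\nabla F|_g^2\dd m\leq4\int_U|\nabla\zeta_T|_g^2\dd m\leq C_R\int|\nabla\zeta_T|_g^2\,\omega\dd\vol_g ,
    \end{displaymath}
    where the last step follows by integrating over translations in the unit ball. By Lemma~\ref{lem:capacity}, the function $F$ is constant, and hence zero. The process therefore almost surely leaves each of these sets $U$, so $\diam(X_t)$ is unbounded. Since paths are continuous on $[0,\infty)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
    For $s\leq1+\frac d2$, collapse is excluded by Theorem~\ref{thm:rough}. For $s>1+\frac d2$, we apply Theorem~\ref{thm:main} with the uniform distribution on the unit ball. It shows that, for all $n\geq n_0(d,s)$, the initial configurations from which collapse has positive probability form a set of positive volume. For $d\geq2$, the manifold $\Land$ is connected, so its heat kernel is strictly positive. From any initial configuration, $X_1$ lies in this set with positive probability, and the Markov property completes the proof.
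\end{proof}

\end{document}
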